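\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{tr.deg.}

\title[Gamma equations with dependent arguments]{Equations involving the Gamma function at algebraically dependent arguments}
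\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gamma function, existential closedness, determinant method, tropical variety}
\subjclass[2020]{33B15, 30D35, 32A60}

\begin{document}

\begin{abstract}
Let $V\subseteq\CC^{2n}$ be an irreducible variety, and let $W$ be the closure of its projection to the first $n$ coordinates. Eterovi\'c and Padgett showed that, trivial exceptions aside, the graph of $\Gamma$ meets $V$ in a Zariski dense set when $W=\CC^n$. They conjectured that much less is needed. We prove density, for every $n$, when $V$ is given by one equation over any $W$ allowed by their conjecture, and when $V$ is given by up to $\dim W$ equations over a $W$ in general position at infinity. In particular, the conjecture holds in codimension at most two and over all curves.
\end{abstract}

\maketitle

\section{Introduction}

Euler's $\Gamma$ function is meromorphic on $\CC$, has no zeros, and has its poles at the non-positive integers. To solve a system of polynomial equations in $z_1,\ldots,z_n,\Gamma(z_1),\ldots,\Gamma(z_n)$ is to intersect a variety $V\subseteq\CC^{2n}$ with the graph of $\Gamma$. Eterovi\'c and Padgett \cite[Theorem 1.1]{EP} proved that this intersection is Zariski dense in $V$ if $V$ has no constant coordinates and the system imposes no algebraic relation on $z_1,\ldots,z_n$. Here we treat systems which do impose such relations.

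Write $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ for the coordinates of $\CC^{2n}$. The \emph{base} of $V$ is the Zariski closure $W\subseteq\CC^n$ of its projection to the $X$-coordinates. We call $W$ \emph{free} if no $X_j$ is constant on $W$ and no relation $X_i=aX_j+b$ with $i\neq j$ and $a,b\in\QQ$ holds on $W$. The \emph{cone at infinity} of $W$ is the affine cone over the intersection of its projective closure with the hyperplane at infinity.

\begin{theorem}\label{thm:main}
Let $V\subseteq\CC^{2n}$ be an irreducible variety with base $W$, on which no $Y_j$ vanishes identically. Suppose that $V$ has codimension at most $c$ in $W\times\CC^n$, where $1\leq c\leq\dim W$, and that one of the following holds.
\begin{enumerate}[(a)]
\item $c=1$ and $W$ is free.
\item Some irreducible component $Z$ of the cone at infinity of $W$ satisfies $\dim(Z\cap S)=\dim W-c$ for every rational linear subspace $S\subseteq\CC^n$ of codimension $c$.
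\end{enumerate}
Then the points of $V$ of the form $(z,\Gamma(z))$ are Zariski dense in $V$.
\end{theorem}

The theorem of Eterovi\'c and Padgett is the case $W=\CC^n$, $c=n$ of (b). As an instance of (a), the points $(z,\Gamma(z),\Gamma(z^2))$ with $\Gamma(z)+\Gamma(z^2)+\Gamma(z^3)=1$ are Zariski dense in $\CC^3$. As an instance of (b), the solutions of
\[ z_1^2+z_2^2+z_3^2=1,\qquad \Gamma(z_1)=2\Gamma(z_2)=3\Gamma(z_3) \]
are Zariski dense in the quadric.

Recall that $V$ is \emph{broad} if, for every $I\subseteq\{1,\ldots,n\}$, its projection to the coordinates $(X_i,Y_i)_{i\in I}$ has dimension at least $|I|$. The existential closedness conjecture in \cite[\S2.3]{EP} predicts density for every broad $V$ with free base. We read it with constant $X_j$ and vanishing $Y_j$ excluded, which the examples $\{\pi\}\times\CC$ and $\CC\times\{0\}$ show to be necessary.

\begin{cor}\label{cor:main}
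For every $n$, the conjecture holds in each of the following cases.
\begin{enumerate}[(i)]
\item $V$ has codimension at most $2$ in $\CC^{2n}$.
\item $W$ is a curve.
\item $W$ is a hypersurface whose leading form has an irreducible factor with no non-zero rational zero.
\item $W=gW_0$, where $W_0$ is any irreducible variety of positive dimension and $g\in\mathrm{GL}_n(\CC)$ avoids a countable union of proper subvarieties depending only on $W_0$.
\end{enumerate}
\end{cor}

We do not settle the whole conjecture. Already in codimension $3$ it includes arithmetic questions that our methods do not reach, see Remark~\ref{rmk:limit}.

For the exponential function, dominant projections were treated in \cite{BM,AKM}, and products of a linear space with a subvariety of the torus by Gallinaro \cite{Gal}. The closest precedent for (a) is due to Mantova and Masser \cite{MM}. They prove that exponential points exist when the base is a curve, and leave open whether these are dense in $V$. Existential closedness for the $j$ function on $\CC\setminus\RR$ was recently proved by Aslanyan \cite{Asl}. For $\Gamma$ there has been progress on functional transcendence \cite{DP,EPZ}, but \cite{EP} is the strongest published existence theorem that we know.

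Density is the delicate point in (a), because Rabinowitsch's trick adds an equation and so leaves the class of varieties considered. We count instead. One equation has many solutions, and if they all satisfied a second equation we would get many integer points very near an analytic set. Since $\Gamma$ is not definable in an o-minimal structure on the relevant regions \cite{PS}, we apply the determinant method of \cite{BP,PW} directly. For (b) we follow \cite{Gal} in combining tropical geometry with the theorems of Ax and Kronecker. A minimum principle locates the direction in which solutions go to infinity.

In \S\ref{sec:background} we collect the asymptotic and transcendence properties of $\Gamma$ that we need. Part (a) is proved in \S\ref{sec:one}, and part (b) and the corollary in \S\ref{sec:proof}.

\subsection{Notation and conventions}
\begin{enumerate}[(a)]
\item Functions of one variable act on tuples coordinatewise, and $y^m=\prod_j y_j^{m_j}$ for $m\in\ZZ^n$. The principal logarithm is $\Log$.
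\item A linear subspace or a linear form is \emph{rational} if it is defined over $\QQ$.
\item $\cM$ is the differential field of germs of functions of $t$ which are meromorphic at $t=\infty$. A tuple $x=(x_1,\ldots,x_n)$ in $\cM$ is \emph{free and polar} if each $x_j$ has a pole, of order $e_j\geq1$ say, and $x_i\notin\QQ x_j+\QQ$ for $i\neq j$.
\end{enumerate}

\section{Background on \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:background}

\subsection{Behavior of \texorpdfstring{$\Gamma$}{Gamma} at infinity}
By the reflection formula, for large $z$ we can write
\begin{equation}\label{eq:rep}
\Gamma(z)=\frac{\exp\Lambda(z)}{1-u(z)},\qquad |u(z)|\leq1 .
\end{equation}
Here $\Lambda=\log\Gamma$ and $u=0$ if $\Re z\geq0$. If $\Re z<0$ and $\pm\Im z\geq0$, then
\[ \Lambda(z)=\Log(\mp2\pi i)\pm\pi iz-\log\Gamma(1-z),\qquad u(z)=\exp(\pm2\pi iz). \]
The function $\Lambda$ used at $z$ is holomorphic on the disc of radius $|z|/2$ about $z$. On that disc it is given, modulo $2\pi i\ZZ$, by Stirling's expansion, which may be differentiated termwise. In particular $\Lambda''$ is asymptotic to
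\[ \tau(z):=z^{-1}+\tfrac12z^{-2}+\sum_{k\geq1}B_{2k}z^{-2k-1}. \]
The function $\sigma(z):=\Re\big((z-\frac12)\Log z-z\big)+\frac12\log2\pi$ is continuous across the negative axis. As $z\to\infty$, and for $|h|\leq|z|/2$, we have
\begin{equation}\label{eq:sigma}
\begin{split}
\log|\Gamma(z)|&=\sigma(z)-\log|1-u(z)|+o(1),\\
\sigma(z+h)&=\sigma(z)+\Re(h)\log|z|+O(|h|).
\end{split}
\end{equation}

\subsection{Transcendence properties of \texorpdfstring{$\Gamma$}{Gamma}}
A function is the \emph{$k$-sum} of a series in $\CC[[1/t]]$ in a direction $\theta$ if that series is its Gevrey expansion of order $1/k$ on a sector bisected by $\theta$ of opening greater than $\pi/k$. Multisummation is an algebra homomorphism extending $k$-summation for each $k$ (see \cite[Chapter 10]{Bal} or \cite[Chapter 7]{Lod}). This gives the following.

\begin{fact}\label{fact:sum}
If $f_i$ is the $k_i$-sum of $\hat f_i$ in a common direction, with $k_i\geq1$, then $(f_1,\ldots,f_s)$ and $(\hat f_1,\ldots,\hat f_s)$ satisfy the same polynomial relations over $\cM$.
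\end{fact}

Put $\psi=\Gamma'/\Gamma$. The Borel transform of $\tau$ is $s/(1-\exp(-s))$. Its $1$-sum is $\psi'(z)$ in the directions with $\Re z>0$, and $-\psi'(1-z)$ in those with $\Re z<0$. The two differ by $\pi^2/\sin^2(\pi z)$. Substituting $z=x_j(t)$ gives the $e_j$-sums of $\tau(x_j)$, and likewise for derivatives.

The next proposition is a formal relative of H\"older's theorem and of \cite{DP}. Its proof uses Stokes jumps in the manner of Ramis's density theorem.

\begin{prop}\label{prop:indep}
If $x$ is free and polar, then the series $\tau(x_1),\ldots,\tau(x_n)$ are differentially independent over $\cM$.
\end{prop}

\begin{proof}
Otherwise let $H\neq0$ be a polynomial over $\cM$ in variables $T_{jk}$, of least total degree, which vanishes at $(\tau^{(k)}(x_j))_{j,k}$. We may assume that it involves some $T_{1k}$. Choose a direction $\theta$ along which $\arg x_1\to\pi/2$, and let $J$ be the set of $j$ such that $\arg x_j\to\pm\pi/2$ along $\theta$. Let $f^-$ and $f^+$ be the tuples of sums in two directions close to $\theta$, one on each side. Their entries are meromorphic on a punctured neighborhood of $\infty$, and $H(f^\pm)=0$ by Fact~\ref{fact:sum}.

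Put $\delta=f^+-f^-$. If $j\notin J$ then $\delta_{jk}=0$. If $j\in J$ then $\delta_{jk}$ is a rational function of $\exp(2\pi ix_j)$ whose only pole is at $1$ and has order $k+2$.

Let $q_j\in t\CC[t]$ be the polar part of $x_j$. Take a basis $b_1,\ldots,b_r$ of $\sum_j\ZZ q_j$ and put $E=\exp(2\pi ib)$. Then $\exp(2\pi ix_j)=c_jE^{m_j}$ with $c_j\in\cM^\times$ and $m_j\neq0$. By Fact~\ref{fact:sum}, there is a sector on which every non-zero element of $\cM[f^-]$ is asymptotic to a non-zero multiple of a power of $t$. On a general ray of this sector, one among any finitely many distinct monomials in $E$ dominates the others exponentially. So $E_1,\ldots,E_r$ are algebraically independent over $\cM(f^-)$.

Hence $H(f^-+\delta(E))=0$ is an identity in $E$, and we may specialize $E$ to a general $\epsilon\in(\CC^\times)^r$. The polynomial $H(T+\delta(\epsilon))-H(T)$ vanishes at $f^-$ and has smaller degree than $H$, so it is zero. It follows that
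\begin{equation}\label{eq:dir}
\sum_{j\in J}\sum_k\delta_{jk}(E)\frac{\partial H}{\partial T_{jk}}=0
\end{equation}
identically in $E$ and $T$.

The binomials $1-c_jE^{m_j}$ are pairwise coprime. Indeed, a factor common to those of indices $j$ and $l$ gives non-zero integers $a,a'$ with $am_j=a'm_l$ and $c_j^a=c_l^{a'}$. Then $ax_j-a'x_l\in\ZZ$, contrary to freeness. Comparing poles, the $\delta_{jk}(E)$ with $j\in J$ are linearly independent over $\cM$. So (\ref{eq:dir}) shows that $H$ involves no $T_{1k}$, a contradiction.
\end{proof}

Let $x$ be free and polar, and let $P=\sum_{i=1}^Na_iY^{m_i}$ with $a_i\in\cM^\times$ and distinct $m_i\in\ZZ^n$. We put
\begin{equation}\label{eq:F}
M_i:=a_i\Gamma(x)^{m_i},\qquad F:=M_1+\cdots+M_N .
\end{equation}
Call $t$ \emph{regular} if $\dist(x_j(t),\RR^{\leq0})\geq|t|^{1/4}$ for all $j$. On a large circle $|t|=r$, the other points lie on boundedly many arcs of length $O(r^{1/4})$.

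\begin{lemma}\label{lem:wronsk}
There is $C$ such that $\max_i|M_i(t)|\leq|t|^C\max_{k<N}|F^{(k)}(t)|$ for all large regular $t$. In particular $\Gamma(x_1),\ldots,\Gamma(x_n)$ are algebraically independent over $\cM$.
\end{lemma}

\begin{proof}
The entries of the matrix $(M_i^{(k)}/M_i)_{k<N,\,i\leq N}$ are differential polynomials over $\cM$ in the functions $\phi_j=x_j'\psi(x_j)$. Its determinant is a non-zero differential polynomial, because distinct monomials in differential indeterminates have non-zero Wronskian.

At regular points $u(x_j)$ is exponentially small. So these points fall into finitely many sets, on each of which the $\phi_j$ and their derivatives have asymptotic expansions in $\CC((1/t))[\Log t]$. The expansion of $(\phi_j/x_j')'/x_j'$ is $\tau(x_j)$. By Proposition~\ref{prop:indep} the determinant has a non-zero expansion, so it is bounded below by a power of $|t|$. The entries are bounded above by a power of $|t|$. Now apply Cramer's rule to the equations $F^{(k)}=\sum_i(M_i^{(k)}/M_i)M_i$.
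\end{proof}

\section{The case of One Equation}\label{sec:one}

\subsection{Cancellation points}
In the notation (\ref{eq:F}), call $t$ a \emph{cancellation point} if $\ord_tF>\min_i\ord_tM_i$. A large cancellation point at which no $\Gamma(x_j)$ has a pole is a zero of $F$.

\begin{lemma}\label{lem:many}
Suppose $N\geq2$. For arbitrarily large $R$, the annulus $R\leq|t|\leq2R$ contains at least $R^{1/3}$ cancellation points at mutual distance at least $1$.
\end{lemma}

\begin{proof}
Multiplying $P$ by a monomial, we may assume that the largest exponent of each $Y_j$ is $0$. Then the $M_i$ are holomorphic for large $t$. Let $e$ be the largest $e_j$ such that $Y_j$ occurs in $P$. Say $e=e_1$, and say that $Y_1$ has different exponents in the first two terms. We use the Nevanlinna functions $m,N,T$ for the exterior of a fixed large disc, where the first main theorem holds with error $O(\log r)$.

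We first show that
\begin{equation}\label{eq:T}
T(r,M_2/M_1)\gg r^e .
\end{equation}
There are $\gg r^e$ points with $|t|\leq r/2$ and $x_1(t)\in\ZZ^{\leq0}$. Each is a zero or a pole of $M_2/M_1$, unless $x_j(t)\in\ZZ$ for some $j\neq1$ with $e_j\leq e$. On each branch of the inverse of $x_1$ we have $x_j=\phi(x_1)$ for a convergent Puiseux series $\phi$ with bounded derivative. Suppose that $\phi(-k)\in\ZZ$ for a set of $k$ of positive upper density. For some $h\geq1$ this set contains infinitely many pairs $k,k+h$, and the bounded integer $\phi(-k-h)-\phi(-k)$ takes some value infinitely often. Then $\phi(z-h)-\phi(z)$ is constant, so $\phi$ is affine, with rational coefficients. This contradicts freeness, and (\ref{eq:T}) follows.

Next let $|t|=r$ be large, and put $B=r^{e-1/2}\log r$. Choose a regular $t_0$ within $O(r^{1/4})$ of $t$, and put $A=\max_i\log|M_i(t_0)|$. By (\ref{eq:sigma}), $\log|M_i|$ and $\log|F|$ are at most $A+O(B)$ within distance $10\sqrt r$ of $t_0$. By Lemma~\ref{lem:wronsk} and Cauchy's inequalities, $\log|F(t_1)|\geq A-O(\log r)$ for some $t_1$ with $|t_1-t_0|\leq1$. Jensen's formula shows that $F$ has $O(B)$ zeros $a$ within $4\sqrt r$ of $t_1$. The Poisson--Jensen formula then gives
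\[ \log|F(t')|\geq A-O(B)+\sum_a\log\frac{|t'-a|}{8\sqrt r}\qquad\text{for }|t'-t|\leq\sqrt r. \]
Integrating over arcs of length about $\sqrt r$ which cover the circle, we get $m(r,M_i/F)=O(B)=o(r^e)$.

Since $T(r,M_2/M_1)\leq T(r,M_1/F)+T(r,M_2/F)+O(\log r)$, it follows from (\ref{eq:T}) that $N(r,M_1/F)+N(r,M_2/F)\gg r^e$. So for arbitrarily large $R$ these two functions have $\gg R^e$ poles in the annulus. Their poles are cancellation points, and a disc of radius $1$ contains $O(R^{e-1/2}\log R)$ of them, counted with multiplicity. The lemma follows.
\end{proof}

\subsection{A general result about integer points}
A \emph{family} is a sequence of finite sets $\cZ_R\subseteq\{R\leq|t|\leq2R\}$, with $R\to\infty$, such that the points of $\cZ_R$ are at mutual distance at least $1$ and $|\cZ_R|\geq R^\delta$ for some fixed $\delta>0$. A \emph{subfamily} is a family obtained by taking a subsequence and subsets.

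A \emph{function} on a family is a sequence of maps $\cZ_R\to\CC$, considered for large $R$. It is a \emph{constant} if it depends only on $R$. It is \emph{moderate} if it is $O(R^C)$ for some $C$, \emph{negligible} if it is $O(R^{-C})$ for all $C$, and a \emph{unit} if it and its inverse are moderate. For example, the non-zero elements of $\cM$ are units.

Given countably many functions, there is a subfamily on which each of them, say $f$, is either zero, or nowhere zero with $\log|f|/\log R$ converging uniformly in $[-\infty,\infty]$. To see this, sort the points of $\cZ_R$ into at most $\log R$ classes, according to a slowly growing number of these quantities measured with slowly growing accuracy. Keep the largest class and take a diagonal subsequence.

We apply this tacitly to all rational expressions in the countably many functions under discussion, reading $1/0$ as $0$. These functions then generate a \emph{valued field}, whose valuation ring consists of the moderate elements and whose maximal ideal consists of the negligible ones. Passing to a further subfamily does not change this valued field.

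The next lemma is the estimate of \cite{BP,PW}, for points near the image rather than on it (compare \cite{Hab}).

\begin{lemma}\label{lem:BP}
Given $p\geq1$ and $C,\epsilon>0$, there are $b,\Delta,\kappa$ with the following property. Let $\Phi_R:(0,1)^p\to\RR^{p+1}$ have all partial derivatives of orders $0,\ldots,b$ of size $O(R^C)$. Then the integer points within $R^{-\kappa}$ of the image of $\Phi_R$ lie on $O(R^\epsilon)$ algebraic hypersurfaces of degree at most $\Delta$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of monomials of degree at most $\Delta$ in $p+1$ variables. Evaluate them at the images of $\nu$ points from a cube of side $R^{-\epsilon/p}$. By Taylor expansion, the resulting determinant is $O(R^{C\Delta\nu-\gamma\nu^{1+1/p}})$ with $\gamma=\gamma(p,\epsilon)>0$, provided that $b$ is large. Since $\nu^{1/p}/\Delta\to\infty$, we can choose $\Delta$ so that the exponent is negative. If $\kappa$ is large, the determinant at nearby integer points also tends to $0$, and so it vanishes. Thus one hypersurface suffices for each cube.
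\end{proof}

We convert this into a statement about derivations, in the spirit of \cite{Wil}. Let $w$ be a tuple of real functions on a family, with values in $[-1,1]^N$. Call a sequence $f=(f_R)$ of smooth functions on $[-2,2]^N$ \emph{tame} if there is one $C$ such that $f$ and each of its partial derivatives is $O(R^C)$. Let $\cA$ be a countable ring of real tame sequences which contains the coordinates and is closed under differentiation. Assume that $\Re t$ and $\Im t$ have the form $f(w)$ with $f\in\cA$.

Let $K$ be the fraction field of $\{f(w):f\in\cA\}$ modulo negligible functions. A derivation $D$ of $K$ is \emph{compatible} if $Df=\sum_l(\partial f/\partial w_l)Dw_l$ for all $f\in\cA$. It extends uniquely to $K(i)$.

\begin{lemma}\label{lem:der}
Let $k_1,\ldots,k_s\in\cA$ be such that each $\dist(k_l(w),\ZZ)$ is negligible. After passing to a subfamily and enlarging $\cA$, there is a compatible derivation $D\neq0$ such that one of the following holds.
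\begin{enumerate}[(i)]
\item $Dk_l=0$ for all $l$.
\item $Dt\neq0$, and $k_1,\ldots,k_s$ have transcendence degree at most $1$ over $\ker D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the rank over $K$ of the gradients of those $f\in\cA$ with $f(w)$ negligible. Choose the subfamily and $\cA$ so that $q$ is maximal. The compatible derivations correspond to the vectors annihilated by these gradients, so they form a space of dimension $p=N-q$. By maximality they extend whenever we shrink the family or enlarge $\cA$ again. Choose $f_1,\ldots,f_q\in\cA$, negligible at $w$, with a Jacobian minor $J$ such that $|J(w)|\geq R^{1-C_0}$ for some $C_0$.

By the pigeonhole principle we may assume that, for each $R$, the values of $w$ lie in a ball of radius $R^{-\epsilon}$, where $\epsilon>0$ is small. Let $\tilde f$ denote the Taylor polynomial of $f$ at the center, of a large degree independent of $R$. Let $X_R$ be the set of points of the doubled ball where $\tilde f_1=\cdots=\tilde f_q=0$ and the corresponding minor has absolute value at least $R^{-C_0}$. Given any $\kappa$, we can choose the degree so that the Taylor errors, with their first two derivatives, are $O(R^{-\kappa})$. By the inverse function theorem we can also arrange that every value of $w$ is within $R^{-\kappa}$ of $X_R$.

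The set $X_R$ is bounded and semialgebraic, of dimension at most $p$ and of complexity independent of $R$. By the Yomdin--Gromov theorem (see \cite{PW}), for each $b$ such a set is a union of $O(1)$ images of maps from $(0,1)^p$ whose derivatives up to order $b$ are $O(1)$. We call these maps charts.

We claim that some compatible derivation has $Dt\neq0$. Otherwise, for $g=\Re t$ and $g=\Im t$, Cramer's rule gives
\[ J\nabla g=\sum_lg_l\nabla f_l+h, \]
with $g_l\in\cA$, $h\in\cA^N$ and $h(w)$ negligible. Add the conditions $|\tilde h|\leq R^{-\kappa/2}$ to the definition of $X_R$. For large $\kappa$ this keeps the points near the values of $w$. Along each chart of the new set the derivative of $t$ is $O(R^{C-\kappa/2})$, with $C$ independent of $\kappa$. So $\cZ_R$ is covered by $O(1)$ sets of diameter $o(1)$, which is impossible. This proves the claim, and shows that $p\geq1$.

Suppose that no $D\neq0$ satisfies (i). After renumbering, there is a basis $D_1,\ldots,D_p$ of the compatible derivations with $D_ak_l=\delta_{al}$ for $l\leq p$. For each $l>p$ in turn, apply Lemma~\ref{lem:BP} to $(k_1,\ldots,k_p,k_l)$ composed with the charts. This is legitimate because the exponent $C$ does not depend on $\kappa$ or $b$. On a subfamily, the integers nearest to $k_1,\ldots,k_p,k_l$ then satisfy one polynomial equation with constant coefficients. Normalize the coefficients so that they are bounded and one of them is $1$, and adjoin them to $\cA$.

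These coefficients lie in $K'=\bigcap_a\ker D_a$, over which $k_1,\ldots,k_p$ are algebraically independent. Hence every $k_l$ is algebraic over $K'(k_1,\ldots,k_p)$. Any $D_a$ with $D_at\neq0$ now satisfies (ii).
\end{proof}

\subsection{The result for \texorpdfstring{$\Gamma$}{Gamma}}

\begin{prop}\label{prop:local}
Let $x$ be free and polar. Let $P,Q\in\cM[Y_1,\ldots,Y_n]$ be coprime, and suppose that $P$ has at least two monomials. Then there are arbitrarily large $t$ at which $\Gamma(x)$ is finite, $P(\Gamma(x))=0$ and $Q(\Gamma(x))\neq0$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:many} there is a family of cancellation points, at each of which either some $\Gamma(x_j)$ has a pole or $P(\Gamma(x))=Q(\Gamma(x))=0$. Let $\cM_0\subseteq\cM$ be a countable differential field containing $t$, the $x_j$, the coefficients of $P$ and $Q$, and the Laurent coefficients of all its elements.

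\emph{Step 1: normalization.} Fix a small $\gamma>0$. We may assume that $\cZ_R$ lies within $\gamma R$ of one of its points $t_R$, and that for each $j$ the same case of (\ref{eq:rep}) applies to $x_j$ on the whole family. Put $\Lambda_j=\Lambda(x_j)$ and $u_j=u(x_j)$. On the disc $|t-t_R|\leq10\gamma R$, the function $\Lambda_j$ is holomorphic and $x_j'/x_j'(t_R)$ is close to $1$. Each index $j$ is of one of three kinds:
\begin{enumerate}[(A)]
\item $u_j$ is negligible;
\item $u_j$ and $1-u_j$ are units;
\item $1-u_j$ is negligible.
\end{enumerate}
Let $I$ be the set of indices of kind (C). For $j\in I$ write $x_j=\ell_j+\epsilon_j$, with $\ell_j$ integer valued and $\epsilon_j$ negligible. Let $I_0=\{j\in I:\epsilon_j=0\}$. These are the indices for which $\Gamma(x_j)$ has a pole.

Put $g_j=\Gamma(x_j)$ for $j\notin I$, and $g_j=\epsilon_j\Gamma(x_j)$ for $j\in I\setminus I_0$. For $j\in I_0$ let $g_j$ be the residue of $\Gamma$ at $\ell_j$. By (\ref{eq:rep}),
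\begin{equation}\label{eq:g}
g_j=\exp(\Lambda_j-\mu_j)(1+\text{negligible}),
\end{equation}
where $\mu_j$ is $0$, $\Log(1-u_j)$ or $\Log(\mp2\pi i)$ in cases (A), (B), (C) respectively.

\emph{Step 2: a field of constants.} For distinct $j,l\in I$ write $x_l=\phi(x_j)$ on our disc. The integer points $(\ell_j,\ell_l)$ are negligibly close to the graph of $\Re\phi$ over a real interval. By Lemma~\ref{lem:BP} we may assume that they satisfy a non-trivial polynomial equation with constant coefficients. Let $\cC$ be a countable field of constants containing all these coefficients and $\cM_0\cap\CC$, and put $\cF=\cC\cM_0$. Each $\ell_j$ is injective on $\cZ_R$, so it is transcendental over $\cC$. Hence any two of the $\ell_j$ are interalgebraic over $\cC$, and
\begin{equation}\label{eq:eps}
\td_{\cF}\cF(\epsilon_j:j\in I)\leq1,\qquad\text{with value $0$ if }I_0\neq\emptyset .
\end{equation}

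We claim that $\cF$ has the same value group as $\cC$, and that its residue field $\overline{\cF}$ is generated by $\cM_0$ and the residue field of $\cC$. A non-zero element of the ring generated by $\cC$ and $\cM_0$ can be written as $c\sum_lc_lf_l$. Here $c,c_l\in\cC$, the $c_l$ are moderate, $c_1=1$, and the $f_l\in\cM_0^\times$ have distinct degrees $d_l$ at infinity. It suffices to show that $\sum_lc_lf_l$ is a unit. Along a subsequence, the functions
\[ \sum_lc_lf_l(R\zeta)\Big/\max_l|c_l|R^{d_l} \]
converge on $\frac12\leq|\zeta|\leq4$ to a non-zero Laurent polynomial in $\zeta$. So $\sum_lc_lf_l$ has $O(1)$ zeros near the annulus, and it is at least $R^{-C}$ in absolute value at distance $\geq\frac13$ from them. This covers all but $O(1)$ points of $\cZ_R$, so the sum is not negligible, and the claim follows.

\emph{Step 3: algebraic relations.} Put $\nu=2$ if $I=\emptyset$, and $\nu=1$ otherwise. We claim that
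\begin{equation}\label{eq:td}
\td_{\cF}\cF(g_1,\ldots,g_n)\leq n-\nu .
\end{equation}
If $I_0=\emptyset$, then $\Gamma(x)$ is a common zero of $P$ and $Q$. It has transcendence degree at most $n-2$, and (\ref{eq:td}) follows from (\ref{eq:eps}). If $I_0\neq\emptyset$, the leading Laurent coefficient of $\Gamma(x_j)$ at a point of the family is $g_j$, $g_j/\epsilon_j$ or $g_j/x_j'$. At a cancellation point, the leading coefficients of the $M_i$ of least order add up to zero. By (\ref{eq:eps}) this is a non-trivial relation among the $g_j$ with coefficients algebraic over $\cF$. So (\ref{eq:td}) holds again.

Let $b_1,\ldots,b_r$ be a basis of the group of $b\in\ZZ^n$ such that the value of $g^b$ lies in the value group of $\cF$. By Step 2 there are $c_a\in\cC$ such that $z_a:=g^{b_a}/c_a$ is a unit. Abhyankar's inequality \cite[Theorem 3.4.3]{EnP} says that the transcendence degree of an extension of valued fields is at least that of the residue extension plus the rational rank of the quotient of the value groups. For $\cF(g)/\cF$ that rank is at least $n-r$. So the residues of the $z_a$ satisfy
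\begin{equation}\label{eq:res}
\td_{\overline{\cF}}\overline{\cF}(z_1,\ldots,z_r)\leq r-\nu .
\end{equation}

\emph{Step 4: a derivation.} Put $\eta_a=\Log z_a$, and put $\alpha_j=\Log u_j$ for $j$ of kind (B). The functions $\eta_a$, and $\alpha_j,\mu_j$ for $j$ of kind (B), are $O(\log R)$. So we may assume that each is within $1$ of a constant. Let $w$ consist of the real and imaginary parts of these differences and of $(t-t_R)/(\gamma R)$. By Cauchy's inequalities the following are tame functions of $w$:
\begin{itemize}
\item the elements of $\cM_0$ and the $\Lambda_j$;
\item the $\eta_a,\alpha_j,\mu_j$ and their exponentials;
\item the moderate elements of $\cC$ and the $\Log c_a$.
\end{itemize}
Let $\cA$ contain their real and imaginary parts. By (\ref{eq:g}) and the definitions, each of the functions
\begin{equation}\label{eq:k}
\frac{b_a\cdot(\Lambda-\mu)-\Log c_a-\eta_a}{2\pi i},\qquad
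x_j\mp\frac{\alpha_j}{2\pi i}\ \ (j\text{ of kind (B)}),\qquad x_j\ \ (j\in I)
\end{equation}
is negligibly close to $\ZZ$. Apply Lemma~\ref{lem:der} to the tuple $k$ of their real parts. In $K(i)$ the functions (\ref{eq:k}) equal their real parts.

Suppose that the resulting derivation $D$ kills $k$ and $t$. Then it kills each $\alpha_j$. It kills each $\mu_j$, since $\exp\alpha_j+\exp\mu_j=1$ in case (B). So it also kills each $\eta_a$, and $D=0$, which is false. Therefore, in both cases of the lemma, $Dt\neq0$ and $k$ has transcendence degree at most $1$ over $\ker D$. Rescale $D$ on $K(i)$ so that $Dt=1$. Then $D$ acts as $d/dt$ on $\cM_0$, and on the $\Lambda_j$ and their derivatives.

\emph{Step 5: the contradiction.} Let $K_0\subseteq K(i)$ be the differential field generated by $\cM_0$ and $\ker D$. It contains $\overline{\cF}$ and is differentially algebraic over $\cM_0$. By Proposition~\ref{prop:indep}, a non-zero differential polynomial over $\cM_0$ in the $\Lambda''(x_j)$ has a non-zero asymptotic expansion, so it is a unit. Hence $\Lambda_1,\ldots,\Lambda_n$ are differentially independent over $K_0$, and so are the $r$ elements $b_a\cdot\Lambda$.

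On the other hand, $k$ has transcendence degree at most $\nu-1$ over $K_0$. Indeed, if $I\neq\emptyset$ then one entry of $k$ is some $x_j\in K_0$ with $Dx_j\neq0$, and the other entries are algebraic over $(\ker D)(x_j)$. With (\ref{eq:res}), this shows that the differential field $K_1$ generated over $K_0$ by $k$ and the $z_a$ has differential transcendence degree at most $r-1$. The $\alpha_j$ lie in $K_1$, so the $\mu_j$ are differentially algebraic over $K_1$. So are the $\eta_a$, since $D\eta_a=Dz_a/z_a$. By (\ref{eq:k}) every $b_a\cdot\Lambda$ is differentially algebraic over $K_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $Q\in\CC[X,Y]$ be non-zero on $V$. We need a point of the graph in $V$ at which $Q\neq0$. If $V=W\times\CC^n$, intersect it with $Y_1=a$ for a general $a\neq0$. So we may assume that the generic fiber of $V\to W$ is defined by an irreducible $P\in\CC(W)[Y]$. It has at least two monomials, as no $Y_j$ vanishes on $V$. There is a dense open $W^\circ\subseteq W$ over which $P$ defines $V$, keeps all its monomials and remains coprime to $Q$.

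Choose finitely many points of $W^\circ$ spanning the affine hull of $W$. Choose an irreducible curve $C\subseteq W$ through them (blow them up and use Bertini's theorem). Then $C$ is free. Let $x_1,\ldots,x_n$ be its coordinate functions.

Consider a place of $C$ at which the set $J$ of indices $j$ such that $x_j$ has a pole is non-empty, and take $1/t$ as a local parameter. The $\Gamma(x_j)$ with $j\notin J$ lie in $\cM$. Those with $j\in J$ are algebraically independent over $\cM$, by Lemma~\ref{lem:wronsk}. Induction on $n$ now shows that $\Gamma(x_1),\ldots,\Gamma(x_n)$ are algebraically independent over $\CC(C)$.

Choose $l$ such that $Y_l$ has different exponents in two monomials of $P$, and take the place to be a pole of $x_l$. Substitute $\Gamma(x_j)$ for $Y_j$ in $P$ and $Q$, for each $j\notin J$. By the independence just proved, we get coprime polynomials in $\cM[Y_j:j\in J]$, the first of which has at least two monomials. Proposition~\ref{prop:local} gives the required point.
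\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

It remains to prove part (b). Fix $Q\in\CC[X,Y]$ which is non-zero on $V$. Again we look for a point of the graph in $V$ at which $Q\neq0$.

\subsection{The general set-up}
Intersect $W$ with a very general affine subspace of codimension $\dim W-c$, with direction $H$. Then $Z\cap H$ meets every rational subspace of codimension $c$ only in $0$. Some component $W'$ of the section has a component of $Z\cap H$ in its cone at infinity. Since $W'$ is not contained in any prescribed proper subvariety of $W$, it is the base of an irreducible $V'\subseteq V$ of dimension $n$ on which $QY_1\cdots Y_n$ is non-zero.

So we may assume that $\dim V=n$ and $c=d:=\dim W$. Then $Z\to\CC^n/S$ is finite and surjective for every rational $S$ of codimension $d$. In particular $Z$ lies in no rational hyperplane.

Let $k_0$ be a countable algebraically closed field over which $V$ and $Q$ are defined. For $w\in W$ let $V_w$ be the part of the fiber of $V$ lying in $(\CC^\times)^n$, and let $V_w^Q\subseteq V_w$ be the zero set of $Q$. For general $w$ these have pure dimensions $n-d$ and $n-d-1$, the second possibly being empty.

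Let $\cT\subseteq\RR^n$ be the tropical variety of the generic fiber over the trivially valued field $k_0(W)$. It is a finite union of rational polyhedral cones of dimension $n-d$. It equals the set of $\log|y|$, where $y$ runs over the points of the generic fiber in any algebraically closed non-archimedean extension with value group $\RR$ \cite[\S\S3.2--3.3]{MS}.

\begin{lemma}\label{lem:trop}
Let $\lambda_\nu\to\infty$, and let $w_\nu\in W$ satisfy $\log|a(w_\nu)|=o(\lambda_\nu)$ for all non-zero $a\in k_0[W]$. Then the distance to $\lambda_\nu^{-1}\log|V_{w_\nu}|$ converges locally uniformly to the distance to $\cT$.
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter. In the ultrapower of $\CC$, the elements with $\lim\lambda_\nu^{-1}\log|a_\nu|<\infty$ form a valuation ring. It contains a copy of $k_0(W)$, through $(w_\nu)$. The residue field is algebraically closed and lifts to a subfield containing $k_0(W)$. The limit above is the logarithm of a non-archimedean absolute value on it, which is trivial on $k_0(W)$ and has value group $\RR$. So the set of ultralimits of bounded sequences from $\lambda_\nu^{-1}\log|V_{w_\nu}|$ is exactly $\cT$. As the ultrafilter is arbitrary, the lemma follows.
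\end{proof}

The next lemma supplies the directions in which we will find solutions.

\begin{lemma}\label{lem:dense}
The set $\Sigma:=\{\xi\in Z:\Re\xi\in\cT\}$ is Zariski dense in $Z$.
\end{lemma}

\begin{proof}
The set $\Sigma$ is closed and semialgebraic, and it contains $0$. Stratify it compatibly with the cones of $\cT$, and let $\xi_0$ be a general point of a stratum of largest dimension. Near $\xi_0$ the set $\Sigma$ is an analytic manifold, and $\Re\Sigma$ lies in a rational subspace $S$ of codimension $d$. The finite map $Z\to\CC^n/S\cong\CC^d$ immerses this manifold in $i\RR^d$, so its tangent space contains no complex line. Hence, for a small $\delta>0$, the function
\[ q(\xi):=\dist(\xi,\Sigma)^2-\delta|\xi-\xi_0|^2 \]
is strictly plurisubharmonic on a small closed ball $B$ about $\xi_0$. Put $\rho(\xi)=\dist(\Re\xi,\cT)$. By {\L}ojasiewicz's inequality, after shrinking $B$ there is $\alpha\in(0,1)$ such that $\rho^\alpha\geq\dist(\cdot,\Sigma)^2$ on $Z\cap B$. There $\rho^\alpha-q\geq\delta|\xi-\xi_0|^2$, with equality at $\xi_0$.

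Suppose that a polynomial $b$ vanishes on $\Sigma$ but not on $Z$, and scale it so that $|b|\leq1$ on $B$. For small $\epsilon>0$, the infimum of $\rho^\alpha-q-\epsilon\log|b|$ on $Z\cap B$ is less than its infimum on $Z\cap\partial B$. Let $w_0\in W$ be generic over $k_0$, and apply Lemma~\ref{lem:trop} to the constant sequence $w_0$. For large $\lambda$, the function
\[ G(\xi,y):=\big|\Re\xi-\lambda^{-1}\log|y|\big|^\alpha-q(\xi)-\epsilon\log|b(\xi)| \]
on $(Z\cap B)\times V_{w_0}$ attains its minimum at a point $(\xi_1,y_1)$ with $\xi_1\notin\partial B$. Moreover $|b(\xi_1)|$ is bounded below independently of $\lambda$. So $\rho(\xi_1)$ is bounded below too, and $v:=\Re\xi_1-\lambda^{-1}\log|y_1|$ is non-zero for large $\lambda$.

The variety $Z\times V_{w_0}$ has pure dimension $n$. So it contains a non-constant holomorphic disc centered at $(\xi_1,y_1)$ on which
\[ \xi-\xi_1-\lambda^{-1}\Log(y/y_1)=hv \]
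for a scalar holomorphic function $h$, as this amounts to $n-1$ equations. On this disc $G=|v|^\alpha(1+\Re h)^\alpha-q-\epsilon\log|b|$. This is a sum of superharmonic functions with an interior minimum, so each summand is harmonic. Since $\alpha<1$ and $q$ is strictly plurisubharmonic, $h$ and $\xi$ are constant. Then so is $y$, a contradiction.
\end{proof}

By Lemma~\ref{lem:dense}, some connected real analytic stratum $\Sigma^*$ of $\Sigma$ is Zariski dense in $Z$. By Baire's theorem we can fix $\xi\in\Sigma^*$ such that:
\begin{itemize}
\item $\xi$ is generic in $Z$ over $k_0$;
\item every rational form vanishing at $\Re\xi$ vanishes on $\Re\Sigma^*$;
\item no non-zero rational form vanishes on the real space $L_0:=T_\xi\Sigma^*$.
\end{itemize}
Put $L=T_\xi Z$. By genericity, $L$ is complementary to every rational subspace of codimension $d$. Let $U\subseteq\CC^n$ be the smallest rational subspace containing $\Re\xi$. Then $\Re L_0\subseteq U$, and Kronecker's theorem shows that
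\begin{equation}\label{eq:kron}
L_0+U+2\pi i\ZZ^n\ \text{ is dense in }\ U+i\RR^n .
\end{equation}

On the normalization of the projective closure of $W$, take a point above $[\xi]$. By genericity there are local coordinates at that point consisting of $d-1$ ratios $X_j/X_1$ and a function $s$ with $X_1=s^{-e}$. Every non-zero element of $k_0(W)$ is a power of $s$ times a holomorphic function not vanishing there. For $\zeta\in Z$ near $\xi$ and $R$ large, let $w_R(\zeta)\in W$ be the point where $s=(R\zeta_1)^{-1/e}$ and those ratios equal $\zeta_j/\zeta_1$. Then $w_R$ is an open embedding, and $w_R(\zeta)/R\to\zeta$ uniformly. For non-zero $a\in k_0[W]$ there are $c_a\neq0$ and $q_a\in\QQ$ with
\begin{equation}\label{eq:a}
a(w_R(\zeta))=(c_a+o(1))R^{q_a}\qquad(R\to\infty,\ \zeta\to\xi).
\end{equation}
We identify $Z$ near $\xi$ with an open subset of $L$ by a linear projection onto $L$.

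\subsection{The proofs}
We use the following form of Rouch\'e's theorem.

\begin{lemma}\label{lem:rouche}
Let analytic sets $A_\nu$ of pure dimension $n$ converge locally to $A$ in the Hausdorff sense. Let holomorphic maps $\Phi_\nu$ from the ambient space to $\CC^n$ converge locally uniformly to $\Phi$. Suppose that $p\in A$ is isolated in its fiber under $\Phi|_A$. Then for every small ball $B$ about $p$, the sets $\Phi_\nu(A_\nu\cap B)$ contain a fixed neighborhood of $\Phi(p)$ for all large $\nu$.
\end{lemma}

\begin{proof}
For large $\nu$, the set $\Phi_\nu(A_\nu\cap\partial B)$ misses a fixed ball $B'$ about $\Phi(p)$. The part of $A_\nu\cap B$ over $B'$ is non-empty and proper over $B'$. Its fibers are compact analytic sets, so they are finite. By Remmert's proper mapping theorem its image is $B'$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $A\subseteq(\CC^\times)^n$ be a variety of pure dimension $n-d$. Then the map $(\ell,\eta)\mapsto\ell-\eta$ on $L\times\exp^{-1}(A)$ has discrete fibers. If $1\in A$, the image of the set where $|\ell|,|\eta|\leq1$ contains a ball about $0$ whose radius $\gamma>0$ depends only on $L$ and a bound for $\deg A$.
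\end{lemma}

\begin{proof}
Suppose that a fiber contains a non-constant holomorphic disc. Let $S$ be the smallest rational subspace with a translate containing $\eta$ on this disc. By Ax's theorem \cite[Theorem 3]{Ax}, $\td_{\CC}\CC(\eta,\exp\eta)\geq\dim S+1$. But $\eta$ lies in a translate of $L\cap S$. This space is non-zero, so by the choice of $L$ it has dimension $\dim S+d-n$. As $\exp\eta\in A$, the transcendence degree is at most $\dim S$, a contradiction. The second statement follows from Lemma~\ref{lem:rouche} and the compactness of the space of effective cycles of given dimension and bounded degree in $\mathbb{P}^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\lambda=R\log R$. A \emph{position} is a triple $(R,\zeta,y)$ with $y\in V_w$, where $w=w_R(\zeta)$. Its \emph{error} is $E:=\sigma(w)-\log|y|\in\RR^n$. A sequence of positions is \emph{admissible} if $R\to\infty$, $\zeta\to\xi$ and $E=o(\lambda)$. Since $\sigma(w)/\lambda\to\Re\xi$, the last condition says that $\lambda^{-1}\log|y|\to\Re\xi$. Admissible sequences exist by Lemma~\ref{lem:trop} and (\ref{eq:a}).

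\emph{Step 1: limits.} Take an admissible sequence. The coefficients of the Chow form of $y^{-1}V_w$ can be written as $a_l(w)y^{m_l}$, with $a_l\in k_0[W]$ and $m_l\in\ZZ^n$. The same holds for $y^{-1}V_w^Q$. By (\ref{eq:a}), along a subsequence we have
\[ y^{-1}V_{w_R(\zeta+\ell/\lambda)}\to A,\qquad y^{-1}V^Q_{w_R(\zeta+\ell/\lambda)}\to A^Q \]
in the torus, uniformly for bounded $\ell\in L$. Here $A$ contains $1$ and has pure dimension $n-d$ and bounded degree, while $\dim A^Q<n-d$. In each limiting Chow form, only coefficients with $m_l\cdot\Re\xi$ maximal survive. The differences of the corresponding $m_l$ vanish on $U$. So $A$ and $A^Q$ are invariant under $\exp(U)$.

\emph{Step 2: moves.} Each $(\ell,\eta)\in L\times\exp^{-1}(A)$ gives new positions $(R,\zeta+\ell/\lambda,y\exp(\eta+o(1)))$. This changes $w$ by $(\ell+o(1))/\log R$. By (\ref{eq:sigma}) it changes $E$ by $\Re(\ell-\eta)+o(1)$. We use two kinds of moves.
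\begin{enumerate}[(I)]
\item By Lemma~\ref{lem:open}, with $|\ell|\leq1$ we can change $E$ by any prescribed vector of length less than $\gamma$, up to $o(1)$.
\item For a fixed $\ell\in L_0$ we can take $\eta=\Re\ell\in U$. This changes $E$ by $o(1)$.
\end{enumerate}
Every admissible sequence has a subsequence as in Step 1. Hence the terms $o(1)$ can be taken uniform over any set of positions in which $\zeta\to\xi$ and $E/\lambda\to0$ uniformly as $R\to\infty$. In particular we may make $o(\lambda)$ successive moves.

\emph{Step 3: matching absolute values away from the poles.} Start from an admissible sequence. After $o(\lambda)$ moves of kind (I) we have $E=o(1)$. Fix $\ell\in L_0$ with no zero coordinate. There is $\gamma'>0$ such that, for each $R$, some $s\in[0,1]$ puts all coordinates of $w+s\ell$ at distance at least $2\gamma'$ from $\ZZ$. Make $\lfloor s\log R\rfloor$ moves of kind (II). They change $w$ by $s\ell+o(1)$ and leave $E=o(\log R)$.

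At distance at least $\gamma'$ from $\ZZ$, the function $\log|\Gamma|-\sigma$ is bounded for large arguments, by (\ref{eq:sigma}). It changes by $o(1)$ when its argument does. So $o(\log R)$ further moves of kind (I), which change $w$ by $o(1)$, achieve $\log|\Gamma(w)|-\log|y|\to0$. In the same region $\psi(z)=\log|z|+O(1)$. Hence, along a subsequence, there is $\beta\in i\RR^n$ such that
\begin{equation}\label{eq:lim}
\Gamma(w_R(\zeta+\ell/\lambda))/y\to\exp(\beta+\ell)
\end{equation}
locally uniformly in $\ell\in L$. Pass to a further subsequence with limits $A$ and $A^Q$ as in Step 1.

\emph{Step 4: an exact solution.} Consider the vectors $\ell-\eta$ with $\ell\in L$, $\exp\eta\in A^Q$ and $|\ell|,|\eta|\leq1$. They form a compact set which is covered by countably many complex manifolds of dimension less than $n$. It therefore meets $i\RR^n$ in a closed null set. By Lemma~\ref{lem:open} there is a non-empty open $\Omega\subseteq i\RR^n$ consisting of vectors $\ell-\eta$ with $\ell\in L$ and $\exp\eta\in A\setminus A^Q$.

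By (\ref{eq:kron}) there are $\ell_0\in L_0$ and such a vector $\ell-\eta\in\Omega$ with $\beta+\ell_0+\ell-\eta\in U+2\pi i\ZZ^n$. Put $\ell^*=\ell_0+\ell$. The invariance from Step 1 gives $\exp(\beta+\ell^*)\in A\setminus A^Q$.

The analytic sets
\[ A_R:=\{(\ell,\eta)\in L\times\CC^n: y\exp\eta\in V_{w_R(\zeta+\ell/\lambda)}\} \]
have pure dimension $n$ and converge to $L\times\exp^{-1}(A)$. By (\ref{eq:lim}), suitable branches of
\[ \Phi_R(\ell,\eta):=\log\big(\Gamma(w_R(\zeta+\ell/\lambda))/y\big)-\eta \]
converge to $\beta+\ell-\eta$. On the limit set this map has an isolated zero at $(\ell^*,\beta+\ell^*)$, by Lemma~\ref{lem:open}. By Lemma~\ref{lem:rouche}, $\Phi_R$ has zeros on $A_R$ converging to that point. They give points of $V$ on the graph of $\Gamma$. Since $\exp(\beta+\ell^*)\notin A^Q$, the polynomial $Q$ does not vanish at these points when $R$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
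Broadness gives $\dim V\geq n$, so $V$ has codimension at most $\dim W$ in $W\times\CC^n$. Thus (ii) follows from Theorem~\ref{thm:main}(a), and (iii) from part (b) with $c=n-1$. For (iv), let $Z$ be a component of the cone at infinity of $W_0$. For each rational $S$ of codimension $\dim W_0$, the condition $gZ\cap S=\{0\}$ holds on a non-empty Zariski open set of $g$. So (b) applies. In (i), either $W=\CC^n$ and (b) applies, or $\dim V\geq2n-2\geq\dim W+n-1$ and (a) applies.
\end{proof}

\begin{rmk}\label{rmk:limit}
The variety of codimension $3$ in $\CC^6$ defined by
\[ X_1+X_2=1/\sqrt2,\qquad Y_1Y_2=1,\qquad X_3=-Y_1^2-Y_2^2 \]
is broad and has a free base. Since $X_3$ must avoid the poles of $\Gamma$, density for this variety implies that $\Gamma(z)^2+\Gamma(z)^{-2}\notin\ZZ^{\geq0}$ for infinitely many solutions of $\Gamma(z)\Gamma(1/\sqrt2-z)=1$. Along the real solutions these numbers grow factorially, whereas Lemma~\ref{lem:BP} controls only integers of polynomial size. So our method does not extend Corollary~\ref{cor:main}(i) to codimension $3$.
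\end{rmk}

\end{document}
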